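# GAUSSIAN UNIVERSALITY AND EXIT TIMES FOR LÉVY-DRIVEN BISTABLE FIELDS WITH ARBITRARY JUMPS

Claude

*Autonomous unpublished manuscript*

We study $N^d$ diffusively coupled particles in a quartic double-well potential, $d=1,2$, each perturbed by its own Lévy noise. The common law of the noises is arbitrary and may depend on $N$. We show that the drift replaces every jump by an effective jump of uniformly vanishing size. Whenever the effective variance, force and linear coefficient converge, the system converges to the dynamical $\Phi^4_d$ model driven by *Gaussian* white noise. No moment, symmetry or Lindeberg condition is required. In particular, $\alpha$-stable noise has a Gaussian limit for every $\alpha\in(0,2)$. For $d=1$, the stationary laws converge to the Gibbs measure, and the limit of the mean transition time obeys the Eyring–Kramers formula with an explicit effective temperature.

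**1. Introduction.** This paper asks when a bistable system perturbed by jumps behaves as if it were perturbed by Brownian motion. Let $U(y)=y^4/4-\lambda y^2/2$ with $\lambda>0$. The equation $\dot Y=-U'(Y)$ has two stable states, and a small noise $\varepsilon L$ causes rare transitions between them.

For Brownian noise the theory goes back to Kramers [21] and to Freidlin and Wentzell [17]. The stationary law is a Gibbs measure, and the logarithm of the mean transition time is asymptotic to $2\varepsilon^{-2}$ times the height of the potential barrier. This picture extends to chains of coupled particles and to their continuum limits [2, 3, 14, 16].

Jumps destroy it. With power tails, the mean exit time is a power of $\varepsilon$ [19]. Mantegna and Stanley [24] proposed to recover Gaussian behavior by suppressing big jumps, and Imkeller, Pavlyukevich and Wetzel [20] asked whether this works for exit times. Their answer is negative. For jump tails $\exp(-u^\alpha)$, the logarithm of the mean exit time is of order $\varepsilon^{-\alpha}$ if $\alpha<1$ and $\varepsilon^{-1}|\ln\varepsilon|^{1-1/\alpha}$ if $\alpha>1$, and the barrier height never enters. Freidlin–Wentzell asymptotics return when a light-tailed noise is also accelerated [1, 12, 17, 27]. For the Chafee–Infante equation with heavy-tailed jumps that are regular in space, exit times are again polynomial [11].

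We consider an extended system in which every particle has its own noise,

$$dX_t(x)=\big(\Delta_NX_t(x)-U'(X_t(x))\big)\,dt+\varepsilon\,dL^x_t. \tag{1.1}$$

Here $x$ runs over a grid of mesh $1/N$ in the torus of dimension $d\le2$, and the Lévy processes $L^x$ are independent. Averaging over the sites cannot by itself produce Gaussian behavior, since sums of stable processes are stable.

Nevertheless, the continuum limit turns out to be Gaussian, *however heavy the tails are*. The truncation that is imposed by hand in [24] is carried out by the equation. A jump of height $aN^d$ at one site carries the mass $a$, and the cubic drift absorbs part of this mass before diffusion can spread it. The remaining mass $m(a)$ satisfies, uniformly in $a\ne0$,

$$m(a)\sim\frac{a}{\sqrt{1+a^2\ln N/(\pi\sqrt3)}}\quad(d=1),\qquad |m(a)|\asymp|a|\wedge\frac1N\quad(d=2). \tag{1.2}$$

Thus the effective jumps are always uniformly small.

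The deterministic mechanism is known. Brezis and Friedman [4] showed that $\partial_tw=\Delta w-w^p$ erases a Dirac mass if $p\ge1+2/d$, and the logarithm at the critical exponent appears in [5, 18]. For a single particle, the taming of Lévy flights by nonlinear friction was observed in [6] and analyzed by Eon and Gradinaru [13] and by Kulik and Pavlyukevich [22].

Earlier Gaussian limits for fields start from noise that already satisfies a central limit theorem. Mourrat and Weber [25] derive the $\Phi^4_2$ model from bounded spin flips, and Shen and Xu [29] derive $\Phi^4_3$ from noise with moments of all orders. For the heat equation with Lipschitz coefficients and square integrable Lévy noise, Chong and Delerue [7] show that a Lindeberg-type condition is necessary. We know of no earlier result of this kind for the $\Phi^4$ equation with noise of infinite variance.

Our argument modifies the method of Da Prato and Debussche [9]. Instead of expanding around the solution of the linear equation, we expand around the centered sum $Z$ of the *nonlinear* responses $w_i$ to the individual jumps. The self-interaction then cancels, and the remainder is driven by $Z^3-\sum_iw_i^3$, which is controlled by the effective variance alone. What is left is the singular potential $3\sum_iw_i^2$. We remove it by an oscillating test function, in the spirit of Cioranescu and Murat [8].

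Section 2 states the results. Section 3 studies a single jump, simplifies the noise and proves a stability estimate. The scaling limit is derived in Section 4. Stationary laws and exit times are treated in Section 5.

**2. Object of study and main results.** Let $d\in\{1,2\}$, $\mathbb T=(\mathbb R/\mathbb Z)^d$ and $\mathbb T_N=(N^{-1}\mathbb Z/\mathbb Z)^d$. Functions on $\mathbb T_N$ are extended as constants to the cubes of side $1/N$ centered at the sites. We write $\nabla_N$ for the difference gradient, and $\Delta_Nf(x)=N^2\sum_{x'\sim x}(f(x')-f(x))$. The fundamental solutions of $\partial_t-\Delta+1$ and $\partial_t-\Delta_N+1$ are $G$ and $G^N$. A double integral extends over time and space.

For each $N$ let $L^x$, $x\in\mathbb T_N$, be independent Lévy processes with Gaussian variance $q_N$, Lévy measure $\nu_N$ and drift $b_N$, relative to the truncation $\mathbb I\{|a|\le1\}$. For $u_0\in C^\infty(\mathbb T)$ consider

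$$X^N_t(x)=u_0(x)+\int_0^t\big(\Delta_NX^N_s+\lambda_NX^N_s-(X^N_s)^3\big)(x)\,ds+N^dL^x_{t/N^d}. \tag{2.1}$$

The drift is one-sided Lipschitz, so there is a unique global solution. In this normalization, jumps of mass $a$ arrive with intensity $dt\,dx\,\nu_N(da)$. Since the triplet is arbitrary, (2.1) includes (1.1).

Put $a_*=\exp(\ln^2N)$, and let $[a]$ be the point of $[-a_*,a_*]$ nearest to $a$. This cutoff only serves to define the parameters below and is not imposed on the noise. Let $w_a$ vanish for $t<0$ and solve

$$\partial_tw_a=\Delta_Nw_a-w_a-w_a^3,\qquad w_a(0,x)=[a]N^d\,\mathbb I\{x=0\}. \tag{2.2}$$

Let $\psi_a$ be the bounded solution on $\mathbb R\times\mathbb T_N$ of the backward equation

$$(-\partial_t-\Delta_N+1)\psi_a=k_a:=3w_a^2(1-\psi_a). \tag{2.3}$$

By the maximum principle, $0\le\psi_a\le1$. With $m(a)=\iint w_a$ and $\kappa(a)=\iint k_a$, we define the *effective temperature*, *force* and *counterterm* by

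$$\begin{gathered}T_N=q_N+\int m^2\,d\nu_N,\qquad F_N=b_N+\int\big(m(a)-a\,\mathbb I\{|a|\le1\}\big)\,\nu_N(da),\\ \Lambda_N=3q_N\iint(G^N)^2+\int\kappa\,d\nu_N.\end{gathered} \tag{2.4}$$

They are finite for every Lévy process. We assume:

(L) $T_N\to T\in[0,\infty)$ and $F_N\to F\in\mathbb R$.

(U) $\lambda_N\to\lambda\in\mathbb R$ if $d=1$, and $\lambda_N-\Lambda_N\to\lambda\in\mathbb R$ if $d=2$.

Condition (L) is only a normalization. Any sequence of nondeterministic Lévy processes satisfies it, with prescribed $T>0$ and $F$, after a linear time change and a change of drift.

The limiting object is the dynamical $\Phi^4_d$ model

$$\partial_tu=\Delta u+\lambda u-u^3+F+\sqrt T\,\dot W,\qquad u|_{t=0}=u_0, \tag{2.5}$$

where $\dot W$ is Gaussian space–time white noise and the cube is Wick ordered if $d=2$. To be precise, let $\mathcal Z_1(t)=\sqrt T\int_0^tG_{t-s}*dW_s$, and let $\mathcal Z_2,\mathcal Z_3$ be its Wick powers with respect to its own covariance. Put $\gamma(t)=\int_t^\infty\|G_s\|_2^2\,ds$. Then $u=\mathcal Z_1+y$, where $y_0=u_0$ and

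$$(\partial_t-\Delta+1)y=-(y^3+3\mathcal Z_1y^2+3\mathcal Z_2y+\mathcal Z_3)+\mu(t)(\mathcal Z_1+y)+F. \tag{2.6}$$

Here $\mu=\lambda+1+3T\gamma$ if $d=2$, and $\mu=\lambda+1+3T(\gamma-\gamma(0))$ if $d=1$.

We use two known facts [9, 25, 26], which are elementary for $d=1$. Almost surely, each $\mathcal Z_k$ is continuous in time with values in the Hölder–Besov space $\mathcal C^{-\beta}$, for every $\beta>0$. Moreover, (2.6) has a unique global solution, continuous with values in $\mathcal C^{1/2}$.

THEOREM 2.1 (Gaussian universality). *Let $d\in\{1,2\}$, and assume* (L) *and* (U). *Then, for all $t_1,\dots,t_n>0$,*

$$(X^N_{t_1},\dots,X^N_{t_n})\to(u_{t_1},\dots,u_{t_n})\qquad\text{in law},$$

*in $L^1(\mathbb T)^n$ if $d=1$ and in $H^{-2}(\mathbb T)^n$ if $d=2$. The convergence holds jointly for finitely many initial conditions. The effective jumps satisfy* (1.2).

In one dimension the long-time behavior also becomes Gaussian. Let $\pi_T$ be the Gibbs measure with formal density $\exp(-\frac2T\int(\frac12|u'|^2+U(u)))$, defined as usual relative to a Gaussian measure.

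THEOREM 2.2 (Stationary laws). *Let $d=1$, and assume* (L) *and* (U) *with $T>0$ and $F=0$. Then any sequence of stationary laws of* (2.1) *converges weakly on $L^1(\mathbb T)$ to $\pi_T$.*

For $\lambda>0$ we start at $u_0=-\sqrt\lambda$ and wait until the whole field has reached the upper well. For $\rho>0$ put

$$\Phi(f)=\int(\sqrt\lambda-f)_+\,dx,\qquad\sigma^N=\min\{n\in\mathbb N:\Phi(X^N_n)<\rho\}, \tag{2.7}$$

and define $\sigma$ in the same way for $u$.

THEOREM 2.3 (Exit times). *Under the assumptions of Theorem* 2.2, *let $\lambda>0$. Then $\sigma^N\to\sigma$ in law and with all moments. If $\lambda<4\pi^2$ and $\rho$ is small enough, then, as $T\to0$,*

$$\lim_{N\to\infty}\mathbf E\sigma^N=(1+o(1))\,\frac{2\pi\sin(\sqrt\lambda/2)}{\lambda\sinh\sqrt{\lambda/2}}\,\exp\Big(\frac2T\big(U(0)-U(-\sqrt\lambda)\big)\Big). \tag{2.8}$$

Two examples show how far this is from the behavior of a single particle.

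1. *Stable noise.* In (1.1) let $L^x$ be symmetric stable with Lévy measure $|z|^{-1-\alpha}dz$, $0<\alpha<2$. Then $\nu_N(da)=\varepsilon^\alpha N^{d(1-\alpha)}|a|^{-1-\alpha}da$ and $F_N=0$. By (1.2), $T_N\asymp(\varepsilon/N)^\alpha$ for $d=2$, while for $d=1$

$$T_N\sim\frac{\pi\,\varepsilon^\alpha N^{1-\alpha}}{\sin(\pi\alpha/2)}\Big(\frac{\pi\sqrt3}{\ln N}\Big)^{1-\alpha/2}.$$

If $\varepsilon=\varepsilon_N$ is chosen so that $T_N\to T$, the limit is (2.5). Thus untruncated Lévy flights lead in (2.8) to an exit time governed by the barrier height.

2. *A fixed Lévy white noise.* If the triplet $(q,\nu,0)$ does not depend on $N$, then (2.1) is the natural discretization of the Chafee–Infante equation with Lévy space–time white noise. Let $\nu$ be symmetric. Dominated convergence gives $T_N\to q$, so *the jumps disappear in the limit*. For $q=0$ the limit is deterministic.

REMARK 2.1. The order of the limits in (2.8) matters. For fixed $N$ and stable noise, one big jump per site produces a transition, so $\mathbf E\sigma^N$ grows at most polynomially in $1/\varepsilon$. We do not locate the crossover between the two regimes. Nor do we treat $d=3$.

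**3. Main tools for the proof.**

3.1. *Conventions and comparison.* We use the small parameters

$$\eta=(\ln N)^{-1/2}\quad(d=1),\qquad\eta=N^{-1}\quad(d=2),\qquad\tau=\eta^\theta,\qquad h=\tau^{1/10}.$$

We write $A\lesssim B$ if $\eta^\beta A/B\to0$ for every $\beta>0$. This is understood uniformly in $a,t,x$, and in probability if $A$ is random. A quantity is *negligible* if it is $\lesssim\eta^c$ for some $c>0$. Finitely many errors will be $\lesssim\eta^c\tau^{-C}$ with absolute constants $c,C>0$. We call them *small*, and fix $\theta\in(0,1)$ so that all of them are $\lesssim\tau$.

The difference $D=X-X'$ of two solutions of (2.1) with the same noise satisfies

$$\partial_tD=\Delta_ND+\lambda_ND-(X^2+XX'+X'^2)D,$$

and the bracket is at least $D^2/4$. Hence order is preserved, and

$$\|(D_t)_+\|_1\le e^{\lambda_Nt}\|(D_0)_+\|_1,\qquad\|D_1\|_\infty\le C_0, \tag{3.1}$$

where $C_0$ depends only on an upper bound for $\lambda_N$. The same holds for (2.5) if $d=1$. We also use the standard estimates

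$$\|G^N_t\|_\infty\le Ce^{-t}(t\wedge1)^{-d/2},\qquad\|G^N_t-G_t\|_\infty\le CN^{-1}e^{-t}(t\wedge1)^{-(d+1)/2},\qquad\iint(G^N)^2\lesssim1.$$

3.2. *The response to a single jump.*

LEMMA 3.1. *Write $w=w_a$ and $m=m(a)$.*

(i) *The relations* (1.2) *hold. In particular, $|m|\le C\eta$.*

(ii) *For $t\ge2\eta$ we have $\|w(t)-mG_t\|_\infty\le C|m|\eta^{1/2}(t\wedge1)^{-3/2}e^{-t}$.*

(iii) *We have $\iint w^2\lesssim m^2$, $\iint t|w|^3\lesssim|m|^3$ and $\int_0^\tau\|w(t)\|_1^2\,dt\lesssim\tau m^2$.*

(iv) *If $d=1$, then $\int_0^\tau\|w(t)\|_2^2\,dt\lesssim\tau^{1/2}m^2$. If $d=2$, then $\kappa(a)\le Cm^2\ln N$.*

PROOF. We may assume $0<a\le a_*$. Put $\delta=1/N$, $a'=a\wedge\delta^{d-1}$ and $M(t)=e^t\int w(t)$. Then

$$0\le-M'=e^t\int w^3\le\|w\|_\infty^2M. \tag{3.2}$$

1. Let $t\le\delta^2$. The maximum principle gives $w\le aN^d\wedge(2t)^{-1/2}$. The mass outside the origin grows at rate at most $2dN^{2-d}w(t,0)$, so it is at most $CN^{2-d}\sqrt t$. At the origin, $\partial_tw\ge-(2dN^2+1)w-w^3$. Consequently,

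$$M(t)\le C(a\wedge\delta^dt^{-1/2}),\qquad M(\delta^2)\asymp a'. \tag{3.3}$$

2. Let $t\ge\delta^2$. Since $w(t)\le G^N_{t/2}*w(t/2)$,

$$\|w(t)\|_\infty\le Ce^{-t}(t\wedge1)^{-d/2}M(t/2). \tag{3.4}$$

For $d=2$ this gives $\int_{\delta^2}^\infty\|w\|_\infty^2\le C$. By (3.2), $M(t)\asymp a'$.

For $d=1$, the bound $M(t/2)\le C$ together with (3.2)–(3.4) first gives $M(t/2)\le CM(t)$, and then

$$(M^{-2})'\le\frac{Ce^{-2t}}{t\wedge1}. \tag{3.5}$$

In particular, $M(s)^2\le CM(t)^2(1+\ln(t/s))$ for $\delta^2\le s\le t\le1$.

In both dimensions it follows that $\int_0^tM\le CtM(t)$ for $\delta^2\le t\le1$. Since $\Delta_N|x|^2\le2d$, we obtain

$$\int|x|^2w(t,x)\,dx\le CtM(t). \tag{3.6}$$

So half of the mass lies within distance $C\sqrt t$ of the origin. For $d=1$, Hölder's inequality yields $\int w^3\ge cM^3/t$, that is, $(M^{-2})'\ge c/t$. Hence

$$M(t)^2\le C/\ln(et/\delta^2),\qquad\delta^2\le t\le1,\quad d=1. \tag{3.7}$$

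3. Let $\delta^2\le s\le(t\wedge1)/2$. The ratio of $w(t)$ to $G^N_{t-s}*w(s)$ lies between $\exp(-\int_s^t\|w\|_\infty^2)$ and $1$. With (3.6) at time $s$ and the heat kernel estimates, this gives

$$\|w(t)-M(s)G_t\|_\infty\le\frac{CM(s)e^{-t}}{(t\wedge1)^{d/2}}\Big(\sqrt{\frac s{t\wedge1}}+\int_s^t\|w\|_\infty^2\Big). \tag{3.8}$$

By step 2, $M(\eta/2)\le C\eta$, and so $\int_\eta^\infty\|w\|_\infty^2\le C\eta$. Therefore $M(t)=(1+O(\eta))M(\eta)$ for $t\ge\eta$. Since $\int_0^\eta M\le C\eta M(\eta)$, also

$$m=\int_0^\infty e^{-t}M(t)\,dt=(1+O(\eta))M(\eta).$$

Now (3.8) with $s=\eta$ proves (ii), and (i) follows for $d=2$.

Let $d=1$, $t\to0$ and $t/\delta^2\to\infty$. If $s/t\to0$ slowly enough, then by (3.4) and (3.7) the bracket in (3.8) tends to zero, and $M(s)\sim M(t)$. Thus, uniformly in $a$,

$$\int w^3\sim M^3\int G_t^3\sim\frac{M^3}{4\pi\sqrt3\,t},\qquad t\,(M^{-2})'\to\frac1{2\pi\sqrt3}.$$

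Moreover, $M(\delta^2)^{-2}=a^{-2}+O(1)$. For $a\ge1$ this follows from (3.3), and for $a\le1$ from $ae^{-a^2}\le M(\delta^2)\le a$. Integrating over $[\delta^2,1]$, with (3.5) near the ends, we get

$$M(1)^{-2}=a^{-2}+(1+o(1))\frac{\ln N}{\pi\sqrt3}.$$

This proves (i).

4. Step 1, the bound $a\le a_*$ and the inequality $\|w\|_2^2\le N^d\|w\|_1^2$ give

$$\int_0^{\delta^2}\|w\|_1^2\le C\delta^2a'^2\ln^2N,\qquad\int_0^{\delta^2}\|w\|_2^2\le C\delta^{2-d}a'^2\ln^2N,\qquad\int_0^{\delta^2}t\|w\|_3^3\le C\delta^{4-2d}a'^3.$$

For $d=2$ we have $a'\le Cm$, and $M(t)\le Cm$ for $t\ge\delta^2/2$. For $d=1$ we have $a'\le Cm\sqrt{\ln N}$, and $M(t)^2\le Cm^2(1+\ln^+(1/t))$ for such $t$. Inserting these bounds in (3.4) and integrating proves (iii) and the first part of (iv).

Finally, let $d=2$. The times $t\ge\delta^2$ contribute at most $Cm^2\ln N$ to $\kappa(a)$. If $a\le\delta$, the earlier times contribute at most $Ca^2$. If $a>\delta$, they contribute at most $C\delta^2$. Indeed, outside the origin $w$ has mass at most $C\delta$, and hence height at most $CN$. At the origin, (2.3) and $0\le\psi_a\le1$ give $\int_0^{\delta^2}k_a(t,0)\,dt\le C$. □

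It follows that $\lambda_N=O(\ln N)$, and that $|\lambda_N|\lesssim1$. Since $\psi_a$ is the convolution of $k_a$ with the time reversal of $G^N$, we also have

$$\iint\psi_a=\kappa(a)\lesssim m(a)^2,\qquad\iint\psi_a^2\lesssim m(a)^4. \tag{3.9}$$

3.3. *Reduction to compound Poisson noise.*

LEMMA 3.2. *It suffices to prove Theorem* 2.1 *when $q_N=0$ and $\nu_N$ is a finite measure on $[-a_*,a_*]$.*

PROOF. 1. Replacing every jump $a$ by $[a]$ does not change (2.4). We show that it changes $X^N_t$, for fixed $t$, by $o(1)$ in $L^1$ in probability.

Call a jump big if $|a|>1$. By (1.2) and (L), $q_N+\int(a^2\wedge1)\,d\nu_N\le CN^2$. Since $|m(a)-a|\le N^{2d}|a|^3$ for $|a|\le1$, also $|b_N|\le N^C$. Put $s=1/a_*$. With probability tending to one, the following holds on $[0,t]$:

- there are at most $N^3$ big jumps;
- their times are at least $s^{1/2}$ apart from each other, from $0$ and from $t$;
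- the forcing $R$ that remains in (2.1) when the big jumps are deleted is bounded by $N^C$.

On this event, the maximum principle for $X-R$ gives $\|X\|_\infty\le Cr^{-1/2}+N^C$ after any period of length $r$ without big jumps.

We replace the jumps one at a time. So let $X\ge X'$ differ in one jump, which has mass $a>a_*$ for $X$ and $a_*$ for $X'$; negative jumps are treated in the same way. Let it occur at the site $0$, and let $r\in(0,s]$ be the time elapsed since then. We have $|X|,|X'|\le Cr^{-1/2}$. Comparison with the solution without this jump gives $X'\ge-Cs^{-1/4}$.

The function $z=(X'-R)(0)$ starts above $1/s$ and satisfies $z'\ge-1.1z^3$ as long as $z\ge s^{-1/3}$. Hence $z^{-2}\le s^2+2.2r$ throughout, and

$$3X'_r(0)^2\ge\frac{5}{4(s^2+r)}.$$

At every site, $D=X-X'$ satisfies $\partial_rD\le N^Cr^{-1/2}$. So $D\le N^Cs^{1/2}$ away from the origin. At the origin,

$$\partial_rD\le N^Cr^{-1/2}-\frac{5D}{4(s^2+r)}.$$

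Integrating from $r=s^2$, where $D\le C/s$, we find $\|D_s\|_\infty\le Cs^{1/4}$. By (3.1), the total effect of all replacements at time $t$ is at most $CN^3e^{|\lambda_N|t}s^{1/4}$, which tends to zero.

2. Now fix $N$. Delete the compensated jumps smaller than $r$, and replace the Gaussian part by jumps $\pm r$, each of rate $q_N/(2r^2)$. As $r\to0$, the noise converges in law, and so does the solution at fixed times. The parameters (2.4) converge as well, because $m(a)=a+O(a^3)$ and $\kappa(a)\sim3a^2\iint(G^N)^2$ as $a\to0$. It remains to choose $r=r_N$ sufficiently close to zero. □

3.4. *A stability estimate.* For $d=2$ the factor $e^{\lambda_Nt}$ in (3.1) can be an arbitrarily large power of $N$. The next lemma replaces it. From now on a time horizon $t_0$ is fixed, and $\|\cdot\|_{p,p}$ denotes the norm of $L^p([0,t_0]\times\mathbb T)$.

LEMMA 3.3. *Let $f_0,f_1,f_2$ be bounded, and let $y$ be a bounded solution of*

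$$(\partial_t-\Delta)y+y^3+f_2y^2+f_1y+f_0=0. \tag{3.10}$$

*Let $\hat y$ be a bounded solution of the same equation with right-hand side $R$. Suppose that $B\ge1$ bounds $|f_1|$, $|f_2|$ and $|y|$. Suppose that $\Gamma\ge1$ bounds the $L^1$ operator norms of the propagators of $\partial_t-\Delta+p$, where $p=3y^2+2f_2y+f_1$. There is $c=c(t_0)>0$ such that*

$$r:=\|\hat y_0-y_0\|_1+\|R\|_{1,1}\le c\,\Gamma^{-3}B^{-9}\qquad\text{implies}\qquad\sup_{t\le t_0}\|\hat y_t-y_t\|_1\le2\Gamma r.$$

PROOF. By Kato's inequality, $D=|\hat y-y|$ satisfies $(\partial_t-\Delta+p)D\le4BD^2-D^3+|R|$. This gives both

$$(\partial_t-\Delta+p)D\le8(BD)^{3/2}+|R|\qquad\text{and}\qquad(\partial_t-\Delta)D\le10B^2D+|R|.$$

Let $z(t)=\sup_{s\le t}\|D_s\|_1$. The heat kernel belongs to $L^{3/2}([0,t_0]\times\mathbb T)$. So the second inequality bounds the norm of $D$ in $L^{3/2}([0,t]\times\mathbb T)$ by $C(r+B^2z(t))$. The first one then yields

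$$z(t)\le\Gamma r+C\Gamma B^{3/2}\big(r+B^2z(t)\big)^{3/2}.$$

As long as $z\le2\Gamma r$, the last term is at most $\Gamma r/2$, for a suitable choice of $c$. Since $z$ is continuous, the claim follows. □

**4. The scaling limit. Proof of Theorem 2.1.** We work in the setting of Lemma 3.2 and write $X=X^N$.

4.1. *Decomposition and energy estimate.* Let $(t_i,x_i,a_i)$, $t_i>0$, be the Poisson process of the jumps. Put $w_i(t,x)=w_{a_i}(t-t_i,x-x_i)$, and define $\psi_i$ and $k_i$ likewise. Set

$$Z=Z_1=\sum_iw_i-\mathbf E\sum_iw_i,\qquad Z^{(i)}=Z-w_i,\qquad V=\sum_iw_i^2,$$

$$Z_2=Z^2-V,\qquad Z_3=Z^3-3VZ+2\sum_iw_i^3,\qquad S=\sum_iw_i^2\,(Z^{(i)})^2.$$

Expanding the products shows that $Z_k$ is the $k$-fold compensated Poisson integral of $w^{\otimes k}$. The isometry for such integrals and the Mecke formula ([23], Chapters 12 and 4) give

$$\mathbf EZ_k^2=k!\,(\mathbf EV)^k,\qquad\mathbf ES=(\mathbf EV)^2,\qquad\mathbf EV\le\int\nu_N(da)\iint w_a^2\lesssim1. \tag{4.1}$$

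The last bound follows from Lemma 3.1(iii) and (L).

Between the jumps, the noise in (2.1) has the drift $F_N-\int m\,d\nu_N$. Since $m(a)=a-\iint w_a^3$, we have

$$(\partial_t+1)\mathbf E\sum_iw_i=\int m\,d\nu_N+g(t),\qquad g(t)=\int\nu_N(da)\int_t^\infty\!\!\int w_a^3.$$

By Lemma 3.1(iii), $\int_0^\infty|g|\lesssim\eta$. Hence $v=X-Z$ is continuous in time and solves

$$(\partial_t-\Delta_N+1)v=-\mathcal N-3\sum_iw_i^2(Z^{(i)}+v)+(\lambda_N+1)X+F_N+g, \tag{4.2}$$

where $\mathcal N=v^3+3Z_1v^2+3Z_2v+Z_3$.

LEMMA 4.1. *We have*

$$\sup_{t\le t_0}\|v_t\|_2^2+\int_0^{t_0}\!\!\int\big(|\nabla_Nv|^2+v^4+Z^2v^2+Vv^2\big)\lesssim1,\qquad\|\mathcal N\|_{4/3,4/3}\lesssim1.$$

PROOF. Multiply (4.2) by $v$ and integrate. Since $Z_2+V=Z^2$, the dissipative terms include

$$v^4+3Zv^3+3Z^2v^2\ge\tfrac16(v^4+Z^2v^2).$$

Moreover,

$$Vv^2\le Z^2v^2+v^4+Z_2^2,\qquad\Big|v\sum_iw_i^2Z^{(i)}\Big|\le(Vv^2)^{1/2}S^{1/2}.$$

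Young's inequality therefore gives

$$\frac d{dt}\|v\|_2^2+c\int\big(|\nabla_Nv|^2+v^4+Z^2v^2+Vv^2\big)\le C\int\big(1+\lambda_N^2+S+Z_2^2+Z_3^2\big)+2|g|\,\|v\|_2.$$

The first claim follows from (4.1). The second follows from Hölder's inequality, with $Zv^2=(Zv)v$. □

4.2. *Gaussian approximation of the Poisson integrals.* Let $P$ be the spatial convolution with $h^{-d}\varphi(\cdot/h)$, where $\varphi$ is a smooth probability density supported in the unit ball. Let $\mathcal Z_k^N$ be defined as $\mathcal Z_k$, with $T_N$ in place of $T$.

LEMMA 4.2. *On an extension of the probability space there is a white noise $W$ such that, for $t\le t_0$ and $k=1,2,3$,*

$$\mathbf E|P(Z_k-\mathcal Z^N_k)(t,x)|^2\lesssim h^{-d}\tau.$$

*If $d=1$, then also $\mathbf E|(Z-\mathcal Z_1^N)(t,x)|^2\lesssim\tau^{1/2}$.*

PROOF. A bar indicates that the kernel $w_a$ or $G$ has been multiplied by $\mathbb I\{t\ge\tau\}$.

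1. Let $Q$ and $\bar Q$ be the spatial covariance functions of $Z_t$ and $\bar Z_t$. Each $w_a$ has constant sign, so $0\le\bar Q\le Q\lesssim1$. By Lemma 3.1(iii),

$$\int(Q-\bar Q)\,dx\le\int\nu_N(da)\int_0^\tau\|w_a\|_1^2\lesssim\tau.$$

The covariance of $Z_k-\bar Z_k$ is $k!(Q^k-\bar Q^k)$. Hence $\mathbf E|P(Z_k-\bar Z_k)|^2\lesssim h^{-d}\tau$.

The same bound holds for $\mathcal Z^N_k-\bar{\mathcal Z}^N_k$. There $Q(x)\le C\ln(2/|x|)$, and one treats the regions $|x|\le\tau$ and $|x|>\tau$ separately. For $d=1$, Lemma 3.1(iv) gives $\mathbf E|Z-\bar Z|^2\lesssim\tau^{1/2}$, and its Gaussian counterpart is immediate.

2. Partition space–time into boxes $A$ compatible with the lattice, with sides comparable to $\eta^{1/2}$. Let $Y_A$ be the centered sum of the $m(a_i)$ over the jumps in $A$. Its variance is $T_N|A|$.

We use a consequence of Rio's inequality [28], stated in [15]. A centered compound Poisson variable with Lévy measure $\nu$ can be coupled with a Gaussian variable of the same mean and variance so that the mean square difference is at most $C\int z^4d\nu/\int z^2d\nu$. Since $|m|\le C\eta$, we can construct $W$ with

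$$\mathbf E\big(Y_A-\sqrt{T_N}\,W(A)\big)^2\le C\eta^2,$$

independently for different boxes.

By Lemma 3.1(ii), replacing $\bar w_a$ by $m(a)\bar G$ in $\bar Z(t,x)$ causes a small error in mean square. So does replacing $\bar G$ by its averages over the boxes, in both $\bar Z$ and $\bar{\mathcal Z}^N_1$. After these replacements, the mean square difference is at most $C\eta^{2-(d+1)/2}\tau^{-C}$. Thus $\mathbf E|\bar Z-\bar{\mathcal Z}_1^N|^2$ is small.

3. By Lemma 3.1, $|\bar w_a|\le C\eta\tau^{-3/2}$. So $\int\nu_N(da)\iint|\bar w_a|^j$ is small for $j\ge3$. The formula for the cumulants of Poisson sums now shows that every moment of $\bar Z$ is $\lesssim1$. It also shows that $\bar V-\mathbf E\bar Z^2$ and $\sum_i\bar w_i^3$ are small in $L^4(\mathbf P)$. By interpolation, $\bar Z-\bar{\mathcal Z}^N_1$ is small in $L^6(\mathbf P)$. Comparing the definitions of $\bar Z_2,\bar Z_3$ with the Hermite polynomials, we conclude that $\bar Z_k-\bar{\mathcal Z}^N_k$ is small in $L^2(\mathbf P)$. □

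4.3. *Removal of the singular potential.* Put

$$\Psi=\sum_i\psi_i-\mathbf E\sum_i\psi_i,\qquad\Psi^{(i)}=\Psi-\psi_i,\qquad K=\sum_ik_i.$$

The field $\Psi$ depends on the future, which is harmless because the computation is pathwise. By (2.3), (3.9) and $0\le\psi_a\le1$,

$$(-\partial_t-\Delta_N+1)\Psi=K-\mathbf EK,\qquad\mathbf E\Psi^2+\mathbf E\Psi^4\lesssim\eta^2. \tag{4.3}$$

We multiply (4.2) by $1-\Psi$ and use the identity $3w_i^2(1-\Psi)=k_i-3w_i^2\Psi^{(i)}$. The resulting term $-Kv$ cancels against the term $Kv$ coming from (4.3). We obtain

$$\partial_t\big((1-\Psi)v\big)=(\Delta_N-1)v-\mathcal N+\mu_NX+F_N-J+E_1+E_2, \tag{4.4}$$

where $\mu_N(t)=\lambda_N+1-\mathbf EK(t)$ and

$$\begin{aligned}J&=\sum_ik_iZ^{(i)}-(\mathbf EK)Z,\\ E_1&=\Psi\big(\mathcal N-(\lambda_N+1)X-F_N\big)+(1-\Psi)g+3\sum_iw_i^2\Psi^{(i)}(Z^{(i)}+v),\\ E_2&=v\Delta_N\Psi-\Psi\Delta_Nv.\end{aligned}$$

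Let $\Theta$ solve $(\partial_t-\Delta+1)\Theta=PJ$ with $\Theta_0=0$, and define

$$\hat y=P\big((1-\Psi)v\big)+\Theta,\qquad\tilde\mu_N(t)=\lambda_N-\Lambda_N+1+3T_N\gamma(t\vee\tau).$$

LEMMA 4.3. *The function $\hat y$ solves* (3.10) *with the coefficients*

$$f_2=3P\mathcal Z_1^N,\qquad f_1=3P\mathcal Z_2^N+1-\tilde\mu_N,\qquad f_0=P\mathcal Z_3^N-\tilde\mu_NP\mathcal Z_1^N-F_N \tag{4.5}$$

*and a right-hand side $R$ such that $\|\hat y_0-u_0\|_1+\|R\|_{1,1}$ is negligible. Moreover, $\tilde\mu_N\to\mu$ in $L^2(0,t_0)$.*

PROOF. The claim about $\hat y_0$ follows from (4.3). By (4.4),

$$(\partial_t-\Delta+1)\hat y=-P\mathcal N+\mu_NPX+F_N+R_1,$$

$$R_1=PE_1+PE_2+(\Delta_N-\Delta)Pv+(\Delta-1)P(\Psi v).$$

1. We first estimate $R_1$. By the Mecke formula,

$$\mathbf E\sum_iw_i^2(\Psi^{(i)})^2=\mathbf EV\,\mathbf E\Psi^2\lesssim\eta^2.$$

Also $\sum_iw_i^2(Z^{(i)}+v)^2\le2S+2Vv^2$. Hence the Cauchy–Schwarz inequality bounds the last term of $E_1$ by $\lesssim\eta$ in $L^1$. The other terms are controlled by $\|\Psi\|_{4,4}\lesssim\eta^{1/2}$, Lemma 4.1 and $\int|g|\lesssim\eta$. Thus $\|E_1\|_{1,1}\lesssim\eta^{1/2}$.

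For smooth $\phi$, summation by parts gives

$$\Big|\int\phi E_2\Big|=\Big|\int\Psi\big(\Delta_N(\phi v)-\phi\Delta_Nv\big)\Big|\le C\|\phi\|_{C^2}\|\Psi\|_2\big(\|v\|_2+\|\nabla_Nv\|_2\big).$$

So $\|PE_2\|_{1,1}\lesssim\eta h^{-d-2}$. The last two terms of $R_1$ have norms $\lesssim N^{-2}h^{-4}$ and $\lesssim\eta h^{-2}$. Therefore $\|R_1\|_{1,1}$ is small.

2. We next compare $\hat y$ with $v$. The field $J$ is the double compensated Poisson integral of $k\otimes w$. Further, $\Theta(t,x)=\int_0^{t_0}\!\int\phi J$ with a deterministic function $\phi$ such that $|\phi|\le Ch^{-d}$. So $\Theta(t,x)$ is a double Poisson integral, and its kernel at two jumps $i,j$ satisfies

$$\Big(\int_0^{t_0}\!\!\int\phi\,k_iw_j\Big)^2\le Ch^{-2d}\kappa(a_i)\int_0^{t_0}\!\!\int k_iw_j^2.$$

We integrate over both jumps and use $\kappa\lesssim\eta^2$ and $\mathbf EK\le3\mathbf EV\lesssim1$. This yields

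$$\mathbf E\,\Theta(t,x)^2\lesssim\eta^2h^{-2d}. \tag{4.6}$$

By the Mecke formula, $\mathbf E|J|\le2\,\mathbf EK\,\mathbf E|Z|\lesssim1$, and so $\sup|\Theta|\lesssim h^{-d}$. By interpolation, $\|\Theta\|_{4,4}$ is small. So is

$$\|P(\Psi v)\|_{4,4}\le Ch^{-d}\|\Psi\|_{4,4}\sup_t\|v_t\|_2.$$

Hence $\|\hat y-Pv\|_{4,4}$ is small. Lemma 4.1 now gives

$$\|\hat y\|_{4,4}\lesssim1,\qquad\sup_{|z|\le h}\|v(\cdot,\cdot-z)-\hat y\|_{2,2}\lesssim h. \tag{4.7}$$

3. We turn to $P\mathcal N$. For any $f$,

$$\big(P(fv^j)-(Pf)\hat y^j\big)(x)=\int h^{-d}\varphi(z/h)f(x-z)\big(v(x-z)^j-\hat y(x)^j\big)\,dz.$$

By (4.7) and Hölder's inequality, the space–time $L^1$ norm of this expression is $\lesssim h\|f\|_{p,p}$, where $p=2,4,\infty$ for $j=1,2,3$. This takes care of the terms $v^3$ and $Z_2v$.

The term $Zv^2$ needs a truncation, since $Z$ has no good $L^4$ bound. Let $Z''$ be the centered sum of the $w_i\,\mathbb I\{|w_i|>h^{-1/2}\}$, and let $Z'=Z-Z''$. Then

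$$\mathbf EZ'^4\le3(\mathbf EV)^2+h^{-1}\mathbf EV,$$

so $\|P(Z'v^2)-(PZ')\hat y^2\|_{1,1}\lesssim h^{3/4}$. Next, $|Z''|\le h^{1/2}(V+\mathbf EV)$, and so $\|Z''v^2\|_{1,1}\lesssim h^{1/2}$ by Lemma 4.1. Finally, only jumps of age less than $\tau$ enter $Z''$. As in step 1 of Lemma 4.2, this gives $\mathbf E|PZ''|^2\lesssim h^{-d}\tau$, so $(PZ'')\hat y^2$ is negligible in $L^1$.

Up to negligible errors in $L^1$, we may therefore replace $P\mathcal N$ by

$$\hat y^3+3(PZ_1)\hat y^2+3(PZ_2)\hat y+PZ_3.$$

By Lemma 4.2 and (4.7), we may then replace each $PZ_k$ by $P\mathcal Z_k^N$.

4. It remains to treat the linear term. We have

$$\mu_N(t)=\lambda_N-\Lambda_N+1+3\int\nu_N(da)\int_t^\infty\!\!\int w_a^2(1-\psi_a).$$

For $t\ge\tau$, Lemma 3.1(ii) and the bound $\iint\psi_a\lesssim\eta^2$ show that $\mu_N(t)-\tilde\mu_N(t)$ is small. For all $t$, both functions are $\lesssim1$ in absolute value. So their difference is negligible in $L^2(0,t_0)$. Since $PX-P\mathcal Z_1^N-\hat y$ is negligible in $L^2$, we may replace $\mu_NPX$ by $\tilde\mu_N(P\mathcal Z_1^N+\hat y)$. This proves the equation.

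For $d=2$, the convergence $\tilde\mu_N\to\mu$ follows from (L) and (U). For $d=1$ we also need $\Lambda_N\to3T\gamma(0)$. This follows from the estimate just obtained at $t=\tau$ and from Lemma 3.1(iv). □

4.4. *Passage to the limit.* Let $y$ solve (2.6) with the noise $W$ of Lemma 4.2, and let $y^N$ solve (3.10) with the coefficients (4.5) and $y^N_0=u_0$. The law of $W$ does not depend on $N$. All limits below are in probability.

The coefficients (4.5) converge to those of (2.6) in $L^2([0,t_0];\mathcal C^{-1/4})$. Multiplication is continuous from $\mathcal C^{-1/4}\times\mathcal C^{1/2}$ to $\mathcal C^{-1/4}$. The heat semigroup maps $\mathcal C^{-1/4}$ to $\mathcal C^{1/2}$ with norm at most $Ct^{-3/8}$, which is square integrable. So Duhamel's formula, the Cauchy–Schwarz inequality and Gronwall's lemma give

$$\sup_{t\le t_0}\|y^N_t-y_t\|_{\mathcal C^{1/2}}\to0.$$

In particular, $p=3(y^N)^2+2f_2y^N+f_1$ is bounded in probability in $L^2([0,t_0];\mathcal C^{-1/4})$. The same argument then bounds, in $\mathcal C^{1/2}$, the solutions of $(-\partial_t-\Delta+p)\phi=0$ with value $1$ at any terminal time. The propagators are positive, so by duality the constant $\Gamma$ of Lemma 3.3 is bounded in probability. Further, $B\lesssim1$, because $\|Pf\|_\infty\le Ch^{-\beta}\|f\|_{\mathcal C^{-\beta}}$ for every $\beta>0$.

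Lemmas 3.3 and 4.3 now yield $\sup_{t\le t_0}\|\hat y_t-y_t\|_1\to0$. For fixed $t$, write

$$PX_t-P\mathcal Z_1(t)-y_t=P(Z-\mathcal Z_1)(t)+P(\Psi_tv_t)-\Theta_t+(\hat y_t-y_t).$$

The right-hand side tends to zero in $L^1$ by Lemmas 4.1 and 4.2, (4.3) and (4.6). Also $\|X_t-PX_t\|_{H^{-1}}\le Ch\|X_t\|_2\lesssim h$. Since $L^1\subset H^{-2}$, we conclude that $X_t-u_t\to0$ in $H^{-2}$.

Let $d=1$. By Lemma 4.2, $Z_t-\mathcal Z_1(t)\to0$ in $L^2$, so it remains to show that $\|v_t-Pv_t\|_1\to0$. We have

$$\sum_iw_i^2|Z^{(i)}+v|\le V^{1/2}(2S+2Vv^2)^{1/2}.$$

By (4.1), Lemma 4.1 and Hölder's inequality, the right-hand side of (4.2) therefore has norm $\lesssim h^{1/4}$ in $L^1([t-h,t]\times\mathbb T)$. Thus $\|v_t-G^N_h*v_{t-h}\|_1\lesssim h^{1/4}$. Since $\|\nabla_NG^N_h*v_{t-h}\|_2\lesssim h^{-1/2}$, we get $\|v_t-Pv_t\|_1\lesssim h^{1/4}$.

The coupling depends neither on $t$ nor on $u_0$, so the convergence is joint. This proves Theorem 2.1. □

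**5. The long-time behavior.** In this section $d=1$, $T>0$ and $F=0$. A superscript denotes the initial state.

By (3.1), $|X^f_1-X^0_1|\le C_0$ for every $f$. By Theorem 2.1, $X^0_1$ is tight in $L^1$. Compact subsets of $L^1$ are uniformly integrable. Hence for every $r>0$ there is $R$ such that, for all $f$ and all large $N$,

$$\mathbf P\big(\|(|X^f_1|-R)_+\|_1\le r\big)\ge1-r. \tag{5.1}$$

On this event, by (3.1), $X^f_{1+t}$ lies between the solutions started at time $1$ from $-R$ and $R$, up to an error of $L^1$ norm $re^{\lambda_Nt}$ on each side.

5.1. *Stationary laws. Proof of Theorem 2.2.* For every continuous initial state, the law of $u_t$ converges to $\pi_T$ as $t\to\infty$ [10, 16]. In particular, this holds for the two solutions started at time $1$ from $u^0_1\pm C_0$. They are ordered and have the same limit law, so their $L^1$ distance tends to zero in probability. By (3.1), they enclose $u_t^{\pm R}$ for every $R$. Thus $\|u^R_t-u^{-R}_t\|_1\to0$ in probability and $u^R_t\to\pi_T$ in law, uniformly in $R$.

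Choose first $t$ large, then $r$ so that $r$ and $re^{\lambda t}$ are close to zero, and then $R$ from (5.1). Apply Theorem 2.1 to the initial states $\pm R$. It shows that, for large $N$, the law of $X^f_{1+t}$ is arbitrarily close to $\pi_T$, uniformly in $f$. It remains to draw $f$ from a stationary law. □

5.2. *Exit times. Proof of Theorem 2.3.*

1. On $[0,n]\times\mathbb T$, write $\dot W$ as its Gaussian mean value $\zeta$ plus an independent remainder. By the comparison principle, $u_n$ is strictly increasing in $\zeta$ at every point, and tends to $+\infty$ as $\zeta\to\infty$. Hence $\mathbf P(\Phi(u_n)=\rho)=0$. Since $\Phi$ is continuous on $L^1$, Theorem 2.1 gives $\sigma^N\to\sigma$ in law.

The same observation gives $\mathbf P(\Phi(u_1^{-R})<\rho/2)>0$ for every $R$. Use (5.1) with $r=\frac12(1\wedge\rho e^{-\lambda-1})$, the Markov property and Theorem 2.1. This shows that $\mathbf P(\Phi(X^f_2)<\rho)\ge c>0$ for all $f$ and all large $N$. So the tails of $\sigma^N$ are uniformly geometric, and all moments converge.

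2. It remains to evaluate $\mathbf E\sigma$ for the Gaussian equation. Let $A_T$ denote the right-hand side of (2.8) without the factor $1+o(1)$. Let $\sigma_+$ be the first time at which $u$ enters a sufficiently small uniform neighborhood of $\sqrt\lambda$. For $\lambda<4\pi^2$, the theorem of Berglund and Gentz [3] for periodic boundary conditions states, after rescaling, that

$$\mathbf E\sigma_+\sim\frac{2\pi}\lambda\Big(\prod_{k\in\mathbb Z}\frac{|4\pi^2k^2-\lambda|}{4\pi^2k^2+2\lambda}\Big)^{1/2}e^{\lambda^2/(2T)}=A_T,\qquad T\to0.$$

Let $\Sigma$ and $\Sigma_+$ be the suprema of the means of $\sigma$ and $\sigma_+$ over all initial states. As in step 1, $\Sigma<\infty$.

From any state, the event $\{u_n\ge-\sqrt\lambda\}$ has probability at least $e^{-\lambda^2/(4T)}$, for a fixed large $n$ and small $T$. Indeed, by (3.1), the deterministic flow raises every state to within an arbitrarily small distance of the level $-\sqrt\lambda$ in bounded time. A constant force of arbitrarily small Cameron–Martin norm then lifts it strictly above this level. Since $\sigma$ is monotone in the initial state, repeated trials give

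$$\Sigma\le\mathbf E\sigma+ne^{\lambda^2/(4T)}=\mathbf E\sigma+o(A_T). \tag{5.2}$$

If $\Phi(f)<\rho$, then comparison with the linear equation and (3.1) give

$$u_1^{\sqrt\lambda}-C\rho\le u^f_1\le u_1^{\sqrt\lambda}+C_0.$$

For small $\rho$, it follows that $\sqrt\lambda/2\le u_1^f\le C$ with probability $1-o(1)$, uniformly in such $f$. The deterministic flow attracts these states uniformly to $\sqrt\lambda$. So after either of the times $\sigma$, $\sigma_+$, the other one has occurred within a bounded time, with conditional probability $1-o(1)$. The strong Markov property gives $\Sigma_+\le2(\Sigma+C)$ and

$$\mathbf E\sigma\le\mathbf E\sigma_++C+o(1)\Sigma,\qquad\mathbf E\sigma_+\le\mathbf E\sigma+C+o(1)\Sigma_+.$$

Together with (5.2), these inequalities yield $\mathbf E\sigma\sim A_T$, which is (2.8). □

## REFERENCES

[1] Baule, A. and Sollich, P. (2015). Optimal escape from metastable states driven by non-Gaussian noise. arXiv:1501.00374.

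[2] Berglund, N., Fernandez, B. and Gentz, B. (2007). Metastability in interacting nonlinear stochastic differential equations. I. From weak coupling to synchronization. *Nonlinearity* **20** 2551–2581.

[3] Berglund, N. and Gentz, B. (2013). Sharp estimates for metastable lifetimes in parabolic SPDEs: Kramers' law and beyond. *Electron. J. Probab.* **18**, no. 24.

[4] Brezis, H. and Friedman, A. (1983). Nonlinear parabolic equations involving measures as initial conditions. *J. Math. Pures Appl.* **62** 73–97.

[5] Bricmont, J., Kupiainen, A. and Lin, G. (1994). Renormalization group and asymptotics of solutions of nonlinear parabolic equations. *Comm. Pure Appl. Math.* **47** 893–922.

[6] Chechkin, A. V., Gonchar, V. Yu., Klafter, J. and Metzler, R. (2005). Natural cutoff in Lévy flights caused by dissipative nonlinearity. *Phys. Rev. E* **72** 010101.

[7] Chong, C. and Delerue, T. (2020). Normal approximation of the solution to the stochastic heat equation with Lévy noise. *Stoch. Partial Differ. Equ. Anal. Comput.* **8** 362–401.

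[8] Cioranescu, D. and Murat, F. (1982). Un terme étrange venu d'ailleurs. In *Nonlinear Partial Differential Equations and Their Applications. Collège de France Seminar* **II** 98–138. Pitman, Boston.

[9] Da Prato, G. and Debussche, A. (2003). Strong solutions to the stochastic quantization equations. *Ann. Probab.* **31** 1900–1916.

[10] Da Prato, G. and Zabczyk, J. (1996). *Ergodicity for Infinite Dimensional Systems*. Cambridge Univ. Press.

[11] Debussche, A., Högele, M. and Imkeller, P. (2013). *The Dynamics of Nonlinear Reaction-Diffusion Equations with Small Lévy Noise*. Lecture Notes in Math. **2085**. Springer.

[12] de Oliveira Gomes, A. and Högele, M. A. (2019). The Kramers problem for SDEs driven by small, accelerated Lévy noise with exponentially light jumps. arXiv:1904.02125.

[13] Eon, R. and Gradinaru, M. (2015). Gaussian asymptotics for a non-linear Langevin type equation driven by an $\alpha$-stable Lévy noise. *Electron. J. Probab.* **20**.

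[14] Faris, W. G. and Jona-Lasinio, G. (1982). Large fluctuations for a nonlinear heat equation with noise. *J. Phys. A* **15** 3025–3055.

[15] Fournier, N. (2011). Simulation and approximation of Lévy-driven stochastic differential equations. *ESAIM Probab. Stat.* **15** 233–248.

[16] Freidlin, M. I. (1988). Random perturbations of reaction-diffusion equations: The quasi-deterministic approximation. *Trans. Amer. Math. Soc.* **305** 665–697.

[17] Freidlin, M. I. and Wentzell, A. D. (1998). *Random Perturbations of Dynamical Systems*, 2nd ed. Springer, New York.

[18] Gmira, A. and Véron, L. (1984). Large time behaviour of the solutions of a semilinear parabolic equation in $\mathbb R^N$. *J. Differential Equations* **53** 258–276.

[19] Imkeller, P. and Pavlyukevich, I. (2006). First exit times of SDEs driven by stable Lévy processes. *Stochastic Process. Appl.* **116** 611–642.

[20] Imkeller, P., Pavlyukevich, I. and Wetzel, T. (2009). First exit times for Lévy-driven diffusions with exponentially light jumps. *Ann. Probab.* **37** 530–564.

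[21] Kramers, H. A. (1940). Brownian motion in a field of force and the diffusion model of chemical reactions. *Physica* **7** 284–304.

[22] Kulik, A. and Pavlyukevich, I. (2019). Non-Gaussian limit theorem for non-linear Langevin equations driven by Lévy noise. *Ann. Inst. Henri Poincaré Probab. Stat.* **55** 1278–1315.

[23] Last, G. and Penrose, M. (2017). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[24] Mantegna, R. N. and Stanley, H. E. (1994). Stochastic process with ultraslow convergence to a Gaussian: The truncated Lévy flight. *Phys. Rev. Lett.* **73** 2946–2949.

[25] Mourrat, J.-C. and Weber, H. (2017). Convergence of the two-dimensional dynamic Ising–Kac model to $\Phi^4_2$. *Comm. Pure Appl. Math.* **70** 717–812.

[26] Mourrat, J.-C. and Weber, H. (2017). Global well-posedness of the dynamic $\Phi^4$ model in the plane. *Ann. Probab.* **45** 2398–2476.

[27] Pan, J. and Schorlepp, T. (2026). Computing rare events in Lévy-driven systems via optimal control. arXiv:2611.19481.

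[28] Rio, E. (2009). Upper bounds for minimal distances in the central limit theorem. *Ann. Inst. Henri Poincaré Probab. Stat.* **45** 802–817.

[29] Shen, H. and Xu, W. (2018). Weak universality of dynamical $\Phi^4_3$: Non-Gaussian noise. *Stoch. Partial Differ. Equ. Anal. Comput.* **6** 211–254.
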